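\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\om{\omega}
\def\norm{\lVert\cdot\rVert}
\def\supp{\operatorname{supp}}
\def\kFU{$\varkappa$-Fr\'echet--Urysohn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Riesz's argument for subgroups]{Riesz's argument and Fr\'echet--Urysohn\\ subgroups of topological vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a topological vector space is locally finite-dimensional if one of its neighborhoods of zero spans a finite-dimensional space. Leiderman, Reznichenko, and Sipacheva established this property for all \kFU{} and all Baire subgroups of normed spaces in the weak topology, of duals of Banach spaces in the weak$^*$ topology, and of the free spaces $L_p(X)$, $L(X)$, and $V(X)$.

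We give a short elementary proof of their theorem in full generality. The main point is that Riesz's covering argument can be carried out inside a subgroup, so that the structure theory of locally compact groups is not needed. We also answer the two open questions stated in Sections~5 and~7 of their paper, the first positively and the second negatively.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem going back to F.~Riesz \cite{Riesz}, a topological vector space (TVS) with a precompact neighborhood of zero has finite dimension. In weak topologies, the same conclusion often follows from assumptions about sequences or about Baire category.

\begin{itemize}
\item A topological space is \emph{\kFU} if each point in the closure of an open set is the limit of a sequence from that set.
\item A topological space is \emph{Baire} if none of its nonempty open sets is covered by countably many nowhere dense sets.
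\end{itemize}

The first class, which is due to A.~V.~Arhangel'skii, contains all metrizable and all Fr\'echet--Urysohn spaces. Following \cite{LRS}, we call a subgroup $G$ of a TVS \emph{locally finite-dimensional} if $G\cap L$ is open in $G$ for some finite-dimensional linear subspace~$L$.

Our purpose is to give a simpler proof of the main result of A.~Leiderman, E.~Reznichenko, and O.~Sipacheva \cite{LRS}, which reads as follows (the notation is explained in Section~\ref{s:prelim}).

\begin{theorem}[\cite{LRS}]\label{main}
A subgroup $G$ of a TVS $V$ is locally finite-dimensional in each of the following cases, where $X$ is an arbitrary Tychonoff space.
\begin{enumerate}
\item[\rm(1)] $V=E_w$ for a normed space $E$, and $G$ is \kFU{} or Baire.
\item[\rm(2)] $V=E'_{w^*}$ for a Banach space $E$, and $G$ is \kFU{} or Baire.
\item[\rm(3)] $V$ is $L_b(X)$, $V(X)$, or $E(X)$ with a vector topology between those of $L_p(X)$ and $L(X)$, and $G$ is \kFU.
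\item[\rm(4)] $V$ is $E(X)$ with a vector topology finer than that of $L_b(X)$, and $G$ is Baire.
\end{enumerate}
If, in addition, $G$ is a linear subspace, then it is finite-dimensional.
\end{theorem}

As far as we know, the proof in \cite{LRS} is the only earlier one. For Fr\'echet--Urysohn linear subspaces, cases (1) and (2) also follow from the measure-theoretic results of V.~Maksimov and E.~Reznichenko \cite{MR}. The older literature is surveyed in~\cite{LRS}.

Our proof differs from the original one at four points.
\begin{enumerate}
\item[(i)] To pass from precompactness to finite dimension, \cite{LRS} completes the group and applies the splitting theorem for locally compact abelian groups. We use the textbook proof of Riesz's theorem \cite[Theorem~1.22]{Rudin} instead. It applies to a subgroup because its elements only have to be subtracted and doubled (Lemma~\ref{riesz}).
\item[(ii)] The $\Delta$-system argument is replaced by the choice of one element with largest support (Lemma~\ref{support}).
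\item[(iii)] The theorem that \kFU{} groups are strongly \kFU{} \cite[Theorem~2.4]{LRS}, which rests on \cite{GOR}, is not used. Neither is the inductive construction in the proof of \cite[Theorem~7.6]{LRS}. The elementary Lemma~\ref{interior} does the work of both.
\item[(iv)] Sequences in $V(X)$ are handled by one explicit formula (Proposition~\ref{VX}), without $\beta X$ and without the inductive limit theorem of S.~Gabriyelyan and S.~Morris \cite[Theorem~3.1]{GM}.
\end{enumerate}

We keep two ideas of \cite{LRS}: the use of closed sets absorbing sequences, and the plan of showing, for topologies between $L_p(X)$ and $L(X)$, that convergent sequences of $G$ have finite support. The known auxiliary statements are credited where they occur and are proved in full. Apart from the basic properties of vector topologies, we rely only on the Hahn--Banach and Banach--Steinhaus theorems.

The general criterion \cite[Theorem~4.4]{LRS} is recovered in a stronger form (Theorem~\ref{criterion}), which gives a positive answer to Question~2 of \cite{LRS} (Corollary~\ref{contnorm}). Question~3 of that paper has a negative answer (Example~\ref{example}).

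\section{Preliminaries}\label{s:prelim}

Vector spaces are real. A TVS is Hausdorff, but an auxiliary \emph{vector topology} need not be. A \emph{null sequence} is a sequence converging to zero. We write $E_w$ for a locally convex space $E$ with its weak topology and $E'_{w^*}$ for the dual with its weak$^*$ topology. When a norm is given on a vector space, $B(r)$ denotes its closed ball of radius $r$ about zero; the norm need not be continuous in the topology under consideration.

A set is \emph{precompact} for a vector topology if, for each neighborhood $P$ of zero, it is covered by finitely many translates of~$P$.

Suppose that a neighborhood $U$ of zero in a subgroup $G$ of a TVS spans a finite-dimensional space $L$. Then the subgroup $G\cap L$ contains $U$ and is therefore open in $G$, so $G$ is locally finite-dimensional. An open subgroup of a linear subspace is the whole subspace, by connectedness. This accounts for the last assertion of Theorem~\ref{main}.

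For a Tychonoff space $X$, let $E(X)$ be the vector space with basis $X$. For $\chi=\sum_x c_x(\chi)\,x\in E(X)$ and $f\colon X\to\R$, put
\[
\supp\chi=\{x: c_x(\chi)\ne0\},\quad
\|\chi\|=\sum_x|c_x(\chi)|,\quad
\chi(f)=\sum_x c_x(\chi)f(x).
\]
The span of $M\subset X$ is denoted by $E(M)$, and
\[
E_n(X)=\{\chi\in E(X):|\supp\chi|\le n\}.
\]
We consider four topologies on $E(X)$, listed from the coarsest to the finest:
\begin{itemize}
\item $L_b(X)$ has the topology generated by the functionals $\chi\mapsto\chi(f)$ with $f$ in the Banach space $C_b(X)$ of bounded continuous functions;
\item $L_p(X)$ is defined in the same way with all continuous $f$;
\item $L(X)$, the free locally convex space, has the finest locally convex topology making the inclusion $X\to E(X)$ continuous;
\item $V(X)$, the free TVS, has the finest vector topology making this inclusion continuous.
\end{itemize}

The Baire and \kFU{} properties enter only through the next lemma. Its nontrivial part, together with the proof, is essentially \cite[Proposition~3.2(i)]{LRSg}.

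\begin{lemma}\label{interior}
Let $G$ be a subgroup of a TVS $V$, and let $F_0\subset F_1\subset\cdots$ be closed sets covering $V$. Suppose that $G$ is Baire, or that $G$ is \kFU{} and each null sequence of $G$ lies in some $F_n$. Then some $G\cap F_n$ has nonempty interior in~$G$.
\end{lemma}

\begin{proof}
The Baire case is immediate. In the other case, assume that all these interiors are empty. Then $0$ is not isolated in $G$, so there is a null sequence $(a_n)$ in the open set $G\setminus\{0\}$. Choose sets $O_n\ni a_n$ open in $G$ with $0\notin\overline{O_n}$. Since $O_n\setminus F_n$ is dense in $O_n$, the closure of the open set $O=\bigcup_n(O_n\setminus F_n)$ contains every $a_n$ and hence $0$. Thus, $O$ contains a null sequence. This sequence lies in some $F_m$, and therefore in $O\cap F_m\subset\bigcup_{n<m}O_n$. But $0$ is not in the closure of the last set.
\end{proof}

\section{Two lemmas on locally finite-dimensional subgroups}

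\begin{lemma}\label{riesz}
Let $V$ be a vector space with a norm and a vector topology $\sigma$. Let $G$ be a subgroup of $V$, and let $O$ be a $\sigma$-neighborhood of zero. If $U=G\cap O$ is norm-bounded and $\sigma$-precompact, then $U$ spans a finite-dimensional space.
\end{lemma}

\begin{proof}
Take a $\sigma$-neighborhood $P$ of zero with $2(P-P)\subset O$. Cover $U$ by finitely many translates of $P$ that meet $U$, pick a point of $U$ in each of them, and let $L$ be the span of these points. If $u\in U$ and $v$ is the point picked in a translate containing $u$, then $2(u-v)\in G\cap O=U$. Hence $U\subset L+\frac12U$ and, by induction,
\[
U\subset L+2^{-n}U\qquad\text{for all }n\in\om.
\]
Since $U$ is norm-bounded, it lies in the norm closure of $L$. This closure is $L$, because $L$ is finite-dimensional.
\end{proof}

\begin{remark}
The norm can be replaced by any Hausdorff vector topology in which $U$ is bounded. As precompact sets are bounded, the same lines show that every locally precompact subgroup of a TVS is locally finite-dimensional. This is the main implication of \cite[Theorem~3.5]{LRS}.
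\end{remark}

The second lemma is the nontrivial half of \cite[Lemma~7.1]{LRS}, with a different proof.

\begin{lemma}\label{support}
Let $G$ be a subgroup of $E(X)$, where $E(X)$ carries any Hausdorff vector topology. If the interior $O$ of $G\cap E_n(X)$ in $G$ is nonempty, then $G$ is locally finite-dimensional.
\end{lemma}

\begin{proof}
Choose $\chi\in O$ with $|\supp\chi|$ as large as possible. The set
\[
U=\{\eta\in G:\chi+j\eta\in O\text{ for }j=1,\dots,n+1\}
\]
is a neighborhood of zero in $G$. Let $\eta\in U$. For each of the at most $n$ points $x\in\supp\chi$, the equality $c_x(\chi)+jc_x(\eta)=0$ holds for at most one $j$. So for some $j\in\{1,\dots,n+1\}$ nothing cancels, that is,
\[
\supp(\chi+j\eta)=\supp\chi\cup\supp\eta.
\]
By maximality, $\supp\eta\subset\supp\chi$. Thus, $U\subset E(\supp\chi)$.
\end{proof}

\section{A criterion in terms of an auxiliary norm}

Under condition (c), the second assertion below is the criterion of \cite[Theorem~4.4]{LRS}. Condition (c$'$) requires no precompactness of balls.

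\begin{theorem}\label{criterion}
Let $G$ be a \kFU{} or Baire subgroup of a TVS $V$, and let $V$ carry a norm such that
\begin{enumerate}
\item[\rm(a)] the balls $B(r)$ are closed in $V$;
\item[\rm(b)] the null sequences of $V$ are norm-bounded.
\end{enumerate}
Then $G\cap O$ is norm-bounded for some neighborhood $O$ of zero in $V$. Moreover, $G$ is locally finite-dimensional if either of the following conditions holds:
\begin{enumerate}
\item[\rm(c)] the balls $B(r)$ are precompact in $V$;
\item[\rm(c$'$)] the topology of $V$ is generated by linear functionals.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{interior} with $F_n=B(n)$ gives $n\in\om$, $g\in G$, and a neighborhood $O$ of zero in $V$ such that $g+(G\cap O)\subset B(n)$. Hence $G\cap O\subset B(2n)$.

Under (c), apply Lemma~\ref{riesz} with $\sigma$ the topology of $V$.

Under (c$'$), shrink $O$ to the form $\{v:|\varphi_i(v)|<1,\ i=1,\dots,k\}$ with $\varphi_i\in V'$, and apply Lemma~\ref{riesz} with $\sigma$ generated by $\varphi_1,\dots,\varphi_k$ alone. The set $O$ is $\sigma$-precompact, since its image under $(\varphi_1,\dots,\varphi_k)$ is bounded in $\R^k$.
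\end{proof}

\section{Weak and weak$^*$ topologies}

\begin{lemma}\label{dual}
Let $Y$ be a Banach space, and let $V$ be a linear subspace of $Y'$ with a vector topology finer than or equal to the weak$^*$ topology. Then the dual norm satisfies conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{criterion} on~$V$.
\end{lemma}

\begin{proof}
The ball $B(r)$ is the intersection of the closed sets $\{v:|v(y)|\le r\}$, $\|y\|\le1$. A null sequence of $V$ is pointwise bounded on $Y$, and hence norm-bounded by the Banach--Steinhaus theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, cases {\rm(1)} and {\rm(2)}]
In case (1), take $Y=E'$ and embed $E$ canonically in $Y'$; the weak$^*$ topology induces the weak topology of $E$. In case (2), take $Y=E$. In both cases Lemma~\ref{dual} gives (a) and (b), and (c$'$) holds by definition. So Theorem~\ref{criterion} applies.
\end{proof}

The same reasoning answers \cite[Question~2]{LRS}. For Fr\'echet--Urysohn linear subspaces, the following statement was obtained in~\cite{MR}.

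\begin{corollary}\label{contnorm}
If a locally convex space $V$ has a continuous norm, then all \kFU{} subgroups and all Baire subgroups of $V_w$ are locally finite-dimensional. In particular, linear subspaces of $V_w$ with either property are finite-dimensional.
\end{corollary}

\begin{proof}
Let $Y$ be the dual of the normed space $(V,\norm)$, and embed $V$ in $Y'$. Since $Y\subset V'$, the topology of $V_w$ is finer than or equal to the weak$^*$ topology inherited from $Y'$. Apply Lemma~\ref{dual} and Theorem~\ref{criterion} with (c$'$).
\end{proof}

\section{Null sequences in free vector spaces}

We begin with standard facts; compare \cite[Proposition~6.1 and Lemma~6.3]{LRS}.

\begin{lemma}\label{basic}
For any vector topology on $E(X)$ finer than or equal to that of $L_b(X)$, the norm $\norm$ satisfies conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{criterion}, and the sets $E_n(X)$ are closed.
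\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be the distinct points of $\supp\chi$. Choose continuous functions $g_i\colon X\to[0,1]$ with $g_i(x_i)=1$ such that the sets $\{g_i\ne0\}$ are pairwise disjoint. For $f=\sum_i\operatorname{sign}(c_{x_i}(\chi))\,g_i$, we have $|f|\le1$ and $\chi(f)=\|\chi\|$. Hence $\|\chi\|$ is the norm of $\chi$ in $C_b(X)'$, and Lemma~\ref{dual} gives (a) and (b).

The set $\{\eta:\eta(g_i)\ne0\text{ for all }i\}$ is a neighborhood of $\chi$ on which $|\supp\eta|\ge m$. So the complement of each $E_n(X)$ is open.
\end{proof}

The next proposition can be derived from the known description of bounded sets in $L(X)$ \cite[Proposition~2.7]{G}. We prove it directly by the usual gliding hump argument, as in \cite[Lemma~7.5]{LRS}.

\begin{proposition}\label{LX}
Let $A$ be the set of terms of a null sequence in $L_p(X)$, and let $M=\bigcup_{\chi\in A}\supp\chi$. Then $E(M)\cap B(r)$ is precompact in $L(X)$ for every $r>0$.
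\end{proposition}

\begin{proof}
Fix a continuous seminorm $q$ on $L(X)$. We claim that there is a finite $S\subset X$ such that every $x\in M$ satisfies $q(x-s)<1$ for some $s\in S$.

Otherwise, we can successively choose $\chi_k\in A$ and $x_k\in\supp\chi_k$ so that $q(x_k-y)\ge1$ for all $y\in\bigcup_{j<k}\supp\chi_j$. The open sets $O_k=\{x\in X:q(x-x_k)<1/3\}$ form a locally finite family, because a $q$-ball of radius $1/6$ meets at most one of them. Since $X$ is Tychonoff, there are continuous functions $f_k$ vanishing outside $O_k$ with $\chi_k(f_k)=1$. Note that $\chi_j(f_k)=0$ for $j<k$. Define numbers $t_k$ recursively by
\[
t_k+\sum_{i<k}t_i\chi_k(f_i)=k.
\]
Then $f=\sum_kt_kf_k$ is continuous and $\chi_k(f)=k$ for all $k$. This is impossible, since $\{\chi(f):\chi\in A\}$ is bounded. The claim is proved.

Let $\chi\in E(M)\cap B(r)$. Replacing each point of its support by a point of $S$ at $q$-distance less than $1$, we obtain $\chi'\in E(S)\cap B(r)$ with $q(\chi-\chi')\le r$. The set $E(S)\cap B(r)$ is compact, so finitely many translates of $\{q\le r+1\}$ cover $E(M)\cap B(r)$. As $q$ varies, the sets $\{q\le r+1\}$ form a base at zero in $L(X)$.
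\end{proof}

The following fact is also known; see \cite[Corollary~3.4]{GM} and \cite[Proposition~6.5]{LRS}. The functions $N_m$ in our proof are modeled on the quasi-norms of approximation spaces~\cite{Pietsch}.

\begin{proposition}\label{VX}
Every null sequence of $V(X)$ lies in some $E_n(X)$.
\end{proposition}

\begin{proof}
If not, then, passing to a subsequence, we get a null sequence with $\chi_k\notin E_k(X)$ for all $k\in\om$. By Lemma~\ref{basic}, there are continuous seminorms $q_k$ on $L_b(X)$ such that $q_k(\chi_k-\eta)\ge1$ for all $\eta\in E_k(X)$. Taking partial sums, we may assume that $q_0\le q_1\le\cdots$. For $m\ge1$, put
\[
N_m(\chi)=\max_{k\in\om}\ \inf_{\eta\in E_k(X)}q_{m(k+1)}(\chi-\eta).
\]
The maximum exists, because the terms with $k\ge|\supp\chi|$ vanish. We have $N_m\le N_{m+1}$, $N_m(t\chi)=|t|N_m(\chi)$, and
\[
N_m(\chi+\chi')\le N_{2m}(\chi)+N_{2m}(\chi').
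\]
Indeed, for $l=\lfloor k/2\rfloor$ we have $E_l(X)+E_l(X)\subset E_k(X)$ and $m(k+1)\le 2m(l+1)$, so the $k$th term on the left is at most the sum of the $l$th terms on the right. Consequently, the sets $\{N_m<\varepsilon\}$ form a base at zero for a vector topology on $E(X)$.

For $x,y\in X$, only $k=0$ and $k=1$ contribute to $N_m(x-y)$, whence $N_m(x-y)\le q_{2m}(x-y)$. Thus, the inclusion of $X$ is continuous for this topology, which is therefore coarser than that of $V(X)$. It follows that $N_1(\chi_k)\to0$. But $N_1(\chi_k)\ge1$ by the choice of $q_k$.
\end{proof}

\section{Subgroups of free vector spaces}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(4)}]
The sets $E_n(X)$ are closed by Lemma~\ref{basic}. Apply Lemma~\ref{interior} with $F_n=E_n(X)$, and then Lemma~\ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(3)}]
For $L_b(X)$, use Lemma~\ref{basic} and Theorem~\ref{criterion} with (c$'$). For the other topologies, the proof of case (4) applies as soon as each null sequence $(\chi_k)$ of $G$ is known to lie in some $E_n(X)$. For $V(X)$, this is Proposition~\ref{VX}.

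It remains to consider a topology $\tau$ between those of $L_p(X)$ and $L(X)$. By Lemma~\ref{basic} and the first assertion of Theorem~\ref{criterion}, there are a $\tau$-neighborhood $O$ of zero and an $r>0$ with $G\cap O\subset B(r)$. Put $M=\bigcup_k\supp\chi_k$ and $H=G\cap E(M)$. Since $(\chi_k)$ is null in $L_p(X)$, Proposition~\ref{LX} shows that the set $H\cap O\subset E(M)\cap B(r)$ is precompact in $L(X)$, and hence $\tau$-precompact. By Lemma~\ref{riesz} applied to $H$, this set spans a finite-dimensional space. It contains all but finitely many $\chi_k$. Therefore, $M$ is finite, and the sequence lies in $E_{|M|}(X)$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Question~3 of \cite{LRS} asks whether case (3) extends to every vector topology between those of $L_p(X)$ and $V(X)$. It does not, even when $X$ is a convergent sequence. Similar block averages and weights are used in \cite[Example~1]{R} to compare the compact sets of free locally convex and free locally $r$-convex spaces.

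\begin{example}\label{example}
Take pairwise disjoint sets $D_k$, $k\in\om$, with $|D_k|=4^k$, and let $X=\{a\}\cup\bigcup_kD_k$ be the one-point compactification of their discrete union. The function
\[
\rho(\chi)=\sum_k2^{-k}\sum_{x\in D_k}|c_x(\chi)|^{1/2}
\]
is subadditive and satisfies $\rho(t\chi)=|t|^{1/2}\rho(\chi)$, so it defines a vector topology on $E(X)$. The inclusion of $X$ is continuous for it, because $\rho(x-a)=2^{-k}$ for $x\in D_k$. Hence the supremum $\tau$ of this topology and that of $L(X)$ lies between the topologies of $L(X)$ and $V(X)$.

Let $W$ be the span of the linearly independent vectors $v_k=4^{-k}\sum_{x\in D_k}x$. For $\chi=\sum_kt_kv_k\in W$, we have
\[
\|\chi\|=\sum_k|t_k|\le\Bigl(\sum_k|t_k|^{1/2}\Bigr)^2=\rho(\chi)^2.
\]
A continuous seminorm $q$ on $L(X)$ is bounded on the compact set $X$ by some $C$, and then $q(\chi)\le C\|\chi\|\le C\rho(\chi)^2$ on $W$. So the topology induced by $\tau$ on $W$ is that of the metric $\rho(\chi-\eta)$. Thus, $W$ is an infinite-dimensional metrizable linear subspace of $(E(X),\tau)$.
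\end{example}

\end{document}
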